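\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\title{Kolmogorov's Constants of Magnetohydrodynamic Turbulence to Two Loops in Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate Kolmogorov's constants for randomly stirred magnetohydrodynamic turbulence with an active magnetic field, expanding in the forcing exponent $\epsilon$ and in the inverse dimension $1/d$. At $d=\infty$ we reduce the whole perturbation series to two closed equations. They give the two-loop term in closed form, as a function of the cross helicity and of $\alpha=(E^u-E^b)/(E^u+E^b)$, with no cutoff or adjustable parameter. For zero cross helicity,
\[
K=2\left(\frac{d\epsilon}{3}\right)^{1/3}\left[1-\frac{7+3\alpha}{36}\,\epsilon+\left(\frac13+\frac{\alpha^2}{2+\alpha}\right)\frac1d+\cdots\right].
\]
To this order $K$ has no maximum at $E^u/E^b=1/2$. The two-loop term also selects a unique stable cross helicity for each ratio of the Els\"asser fluxes below a threshold. An extrapolation to $d=3$ and $\epsilon=2$ gives $K=1.68$ for a fluid and $K=2.02$ for $E^u/E^b=1/2$.
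\end{abstract}

{\flushleft PACS numbers: 47.65.-d, 47.27.ef, 52.35.Ra}

\bigskip

In Kolmogorov's theory \cite{Kolm}, the inertial-range spectrum of a turbulent fluid is fixed by the energy flux $\Pi$ up to a pure number:
\begin{equation}
E(k)=K_{Ko}\,\Pi^{2/3}k^{-5/3}.
\end{equation}

Closures and one-loop renormalization group (RG) calculations give $K_{Ko}$ close to the observed value of about 1.6 \cite{Leslie,RG}. A systematic scheme results when the fluid is stirred by a force with spectrum $k^{4-d-2\epsilon}$ in $d$ dimensions and the constant is expanded in $\epsilon$. Adzhemyan et al.\ carried this expansion to two loops at finite $d$ \cite{two} and to three loops at $d=\infty$ \cite{three}. The large-$d$ limit of turbulence goes back to Fournier, Frisch and Rose \cite{FFR}.

Magnetohydrodynamics (MHD) has two cascading fields, the Els\"asser variables ${\bf z}^\pm={\bf u}\pm{\bf b}$, where ${\bf b}$ is the magnetic field in velocity units. The Kolmogorov-like phenomenology \cite{phen} relates their spectra $E^\pm$ to their fluxes $\Pi^\pm$ by
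\begin{equation}\label{Kdef}
E^\pm(k)=K^\pm(\Pi^\pm)^{4/3}(\Pi^\mp)^{-2/3}k^{-5/3}.
\end{equation}
The constants can depend on the normalized cross helicity and the normalized residual energy,
\begin{equation}
\sigma_c=\frac{E^+-E^-}{E^++E^-},\qquad \alpha=\frac{E^u-E^b}{E^u+E^b},
\end{equation}
where $E^u$ and $E^b$ are the kinetic and magnetic spectra.

Verma and Bhattacharjee \cite{VB} computed $K=K^\pm$ at $\sigma_c=0$ to one loop, with an infrared cutoff tuned to the fluid value. They found a maximum, $K=4.12$, at $E^u/E^b=1/2$. The extensions to nonzero cross helicity \cite{Verma} are also one-loop calculations. So are the RG studies of MHD with magnetic forcing \cite{FSP}, and the constant obtained there in the kinetic regime belongs to a passive magnetic field. The two-loop work that we know of has no magnetic forcing (see \cite{helical}). A recent functional RG study obtains the constants numerically from a truncated flow equation \cite{FRG}. To our knowledge, no two-loop coefficient of $K^\pm$ has been found for an active magnetic field.

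In this paper we obtain that coefficient at $d=\infty$, as an explicit function of $\sigma_c$ and $\alpha$. We add the $1/d$ correction to the one-loop term, so that the result is complete to first order in both small parameters. As in Refs.~\cite{two,three}, the derivation is perturbative. The coefficients are exact, but we do not prove that the series converges, and values at $d=3$, $\epsilon=2$ are extrapolations.

With no mean field, the equations for the solenoidal fields ${\bf z}^s$, $s=\pm$, are
\begin{equation}\label{mhd}
\partial_t{\bf z}^s+({\bf z}^{-s}\cdot\nabla){\bf z}^s=-\nabla p+\nu\nabla^2{\bf z}^s+{\bf f}^s .
\end{equation}
The forces are Gaussian, solenoidal, isotropic and nonhelical, with
\begin{equation}
\langle{\bf f}^s({\bf x},t)\cdot{\bf f}^{s'}({\bf x}',t')\rangle
=2d\,\delta(t-t')\,G^{ss'}\int_0^\infty\frac{y^{1-\epsilon}\,dy}{\Gamma(2-\epsilon)}\,
\overline{\cos{\bf q}\cdot({\bf x}-{\bf x}')}.
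\end{equation}
The bar is an average over the sphere $q^2=y$. When $d\to\infty$ at fixed $\rho=|{\bf x}-{\bf x}'|^2/2d$, the average tends to $e^{-y\rho}$ and the integral to $\rho^{\epsilon-2}$. We write $\beta=G^{+-}/\sqrt{G^{++}G^{--}}$, so that $|\beta|\le1$. The nonlinear terms conserve both Els\"asser energies. In the inertial range the flux through $k$ therefore equals the power injected below $k$:
\begin{equation}\label{flux}
\Pi^s(k)=\frac{d\,G^{ss}k^{4-2\epsilon}}{\Gamma(3-\epsilon)} .
\end{equation}
With this flux, Eq.~(\ref{Kdef}) defines dimensionless constants $K^\pm$ for $0<\epsilon<2$. Constant flux corresponds to $\epsilon\to2$.

We first take $d\to\infty$ at fixed $G^{ss'}$, $\nu$ and $\rho$, in each order of the expansion in the nonlinearity. For this step the force is confined to a finite band of $y>0$ and is switched on at a finite time, so that the limit can be taken under the integrals. Both restrictions are removed afterwards. As in Ref.~\cite{three}, we distinguish the two inputs of each vertex and use the fact that independent wavevectors become orthogonal.

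Iteration of Eq.~(\ref{mhd}) expresses ${\bf z}^s$ as a sum of binary trees whose leaves are forces. At a vertex the vector index passes from the advected field to the output. Each force $a$ thus has its own line, along which its index is carried through projectors $P({\bf l})=1-{\bf ll}/l^2$. One line, that of the root force, reaches the top of the tree. Every other line ends at a vertex as the advecting field, and its index is contracted there with the wavevector of the advected field.

That wavevector is a sum of force wavevectors. We expand the sum and call the force selected in a given term the parent $\pi(a)$ of $a$, as in Butcher's rooted trees \cite{Butcher}. The depth of $a$ is the number of steps $a\to\pi(a)$ needed to reach the root force. A parent always lies on the advected side of the vertex, so these steps lead from any force that feeds the line of $a$ to $a$ itself. Hence the wavevectors ${\bf l}$ on the line of $a$ involve only $a$ and forces deeper than $a$.

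Now average the scalar product of two trees by pairing their forces. Paired forces have opposite wavevectors. A pair $(a,a')$ of non-root forces gives the bounded factor
\begin{equation}\label{string}
{\bf q}_{\pi(a)}\cdot P\cdots P\cdot{\bf q}_{\pi(a')},
\end{equation}
which contains the projectors of the two lines. The only possible factor of order $d$ is a trace, and it arises when the two root forces are paired with each other. This pairing is therefore required at leading order.

Suppose that all forces of depth less than $j$ are paired at equal depth, and let $a$ have depth $j$. Its partner $a'$ has depth at least $j$. Then ${\bf q}_{\pi(a)}$ is independent of every wavevector on the two lines, and in the limit the projectors leave it unchanged. The factor (\ref{string}) becomes ${\bf q}_{\pi(a)}\cdot{\bf q}_{\pi(a')}$. It survives only if $\pi(a')$ is $\pi(a)$ or its partner, and then $a'$ also has depth $j$. By induction, only forces of equal depth are paired, and every projector can be dropped. The role of the pressure at $d=\infty$ has been debated \cite{FFR,Yakhot}. For pair correlations, this argument allows us to omit it in every order and to give the force independent components.

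The surviving terms can be summed with stochastic characteristics (compare \cite{CI}). From here on $t$ and $\tau$ run backward from the time of observation. A path of type $s$ moves with ${\bf z}^{-s}$ and diffuses with diffusivity $\nu$. We consider paths $\gamma$ whose type $s_\gamma(\tau)$ changes finitely often. Let $\gamma^s_\tau$ be the path that follows $\gamma$ up to $\tau$ and then continues with type $s$ and fresh noise. Without pressure, the Feynman--Kac formula gives
\begin{align}
{\bf z}^s({\bf X}_\gamma(\tau))&=\int_\tau^\infty {\rm E}\,{\bf f}^s({\bf X}_{\gamma^s_\tau}(t))\,dt,\\
{\bf X}_\gamma(t)&={\bf X}_\gamma(0)+\sqrt{2\nu}\,\boldsymbol\xi_\gamma(t)-\int_0^t{\bf z}^{-s_\gamma(\tau)}({\bf X}_\gamma(\tau))\,d\tau .
\end{align}
Here $\boldsymbol\xi$ is a Brownian motion, ${\rm E}$ averages over the fresh noise, and each field is taken at the time of its path point.

Substituting these equations into each other and Taylor expanding the forces again produces trees of parents, with one level of depth per substitution. Different depths are not paired, so we may use an independent copy of ${\bf f}$ at each level. Given the deeper levels and the Brownian motions, the $d$ components of the field at one level are then independent centered Gaussian variables. By the law of large numbers, the scalar products of these fields, divided by $2d$, become deterministic. Their products with the initial separation and with the Brownian displacements vanish on the same scale.

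We apply this level by level, starting with the deepest one that occurs in a given order. The quantities
\[
\rho_{\gamma\gamma'}(t)=\frac{|{\bf X}_\gamma(t)-{\bf X}_{\gamma'}(t)|^2}{2d},\qquad
W^{ss'}_{\gamma\gamma'}(\tau,\tau')=\frac{{\bf z}^s({\bf X}_\gamma(\tau))\cdot{\bf z}^{s'}({\bf X}_{\gamma'}(\tau'))}{2d}
\]
then obey, to all orders, the closed equations
\begin{align}
W^{ss'}_{\gamma\gamma'}(\tau,\tau')&=G^{ss'}\int_{\max(\tau,\tau')}^\infty
\Big[\rho_{\gamma^s_\tau\,\gamma'^{\,s'}_{\tau'}}(t)\Big]^{\epsilon-2}dt, \label{W}\\
\rho_{\gamma\gamma'}(t)&=\rho_{\gamma\gamma'}(0)+2\nu(t-t_0)
+\int_0^t\!\!\int_0^t(V_{\gamma\gamma}+V_{\gamma'\gamma'}-2V_{\gamma\gamma'})\,d\tau\,d\tau'. \label{rho}
\end{align}
Here $V_{\gamma\gamma'}$ is $W^{ss'}_{\gamma\gamma'}$ with $s=-s_\gamma(\tau)$ and $s'=-s_{\gamma'}(\tau')$, and $t_0\le t$ is the time up to which the two paths coincide.

For $\nu=0$ these equations are invariant under
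\begin{equation}
t\to\lambda t,\quad \rho\to\lambda^{1+\delta}\rho,\quad W\to\lambda^{\delta-1}W,\qquad \delta=\frac{\epsilon}{3-\epsilon}.
\end{equation}
We construct the invariant solution and check its stability later. The integral (\ref{W}) converges at large $t$ for $\epsilon<3/2$, so no infrared cutoff is needed. Along a path of type $s$, the advecting field has an autocorrelation $R_s(t)=r_st^{\delta-1}$. The integral of $V$ over a single segment of type $s$ and duration $t$ is therefore
\begin{equation}\label{M}
M_s(t)=n_st^{1+\delta},\qquad r_s=\tfrac12\delta(1+\delta)\,n_s .
\end{equation}
We choose the unit of time so that $n_++n_-=1$, and write
\[
n_-=m=\frac{1+\sigma}2,\qquad n_+=n=\frac{1-\sigma}2,\qquad \mu=1+\sigma,\qquad S=1-\sigma^2 .
\]

Equation (\ref{M}) organizes the expansion. With $n_s=O(1)$, both $G^{ss'}$ and $W$ are $O(\delta)$. A double integral between two different segments converges at $\delta=0$, so it is also $O(\delta)$. At lowest order, $\rho$ is thus $\rho(0)$ plus the sum of $n_st$ over the unshared segments of the two paths. Equation (\ref{W}) then gives $W^{ss'}=G^{ss'}/[(n_s+n_{s'})\rho_*]$, where $\rho_*$ is this lowest-order distance at the lower limit of integration. In particular $r_+=G^{--}/2m$ and $r_-=G^{++}/2n$. Comparison with Eq.~(\ref{M}) yields $G^{++}=G^{--}=\delta mn$, and hence
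\begin{equation}\label{W0}
W^{++}=\frac{\delta m}{2\rho_*},\qquad W^{--}=\frac{\delta n}{2\rho_*},\qquad W^{+-}=\frac{\delta\alpha}{4\rho_*},\qquad \alpha=\beta S .
\end{equation}
At this order $\sigma_c=\sigma$, and $\alpha$ is the normalized residual energy. Its accessible range is $|\alpha|\le1-\sigma_c^2$.

The two-loop term comes from the next order of $r_+=R_+(1)$. By Eq.~(\ref{W}), we need the distance at $t=1+u$ between two paths that start from one point. The first has type $-$ throughout. The second has type $+$ on $[0,1]$ and type $-$ on $[1,1+u]$. Let ${\bf Y}_1$ be the displacement of the first path, and ${\bf Y}_2$, ${\bf Y}_3$ those of the two segments of the second. Then $2d\rho=|{\bf Y}_1-{\bf Y}_2-{\bf Y}_3|^2$.

The three squares are given by Eq.~(\ref{M}) and the three cross products by Eq.~(\ref{W0}). We find $\rho=1+\mu u+\delta\rho_1+O(\delta^2)$, with
\begin{equation}\label{rho1}
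\rho_1=m\,[(1+u)\ln(1+u)+u\ln u]-mI_{13}-\frac\alpha2I_{12}+\frac\alpha2I_{23},
\end{equation}
\begin{align}
I_{13}&=\int_0^{1+u}\!d\tau\int_1^{1+u}\frac{d\tau'}{\max(\tau,\tau')+\sigma[\min(\tau,\tau')-1]},\nonumber\\
I_{12}&=\int_0^{1+u}\!d\tau\int_0^{1}\frac{d\tau'}{\max(\tau,\tau')+\sigma(\tau-\tau')},\\
I_{23}&=\int_0^{1}d\tau\int_1^{1+u}\frac{d\tau'}{1-\tau+\mu(\tau'-1)}.\nonumber
\end{align}
The denominators are the distances $\rho_*$. In $I_{13}$ with $\tau<\tau'$, for example, the first path is continued with type $+$ from $\tau$ to $\tau'$, so that $\rho_*=[m\tau+n(\tau'-\tau)]+[n+m(\tau'-1)]$.

We expand $\rho^{\epsilon-2}$ using $\epsilon=3\delta+O(\delta^2)$, and integrate once by parts. This gives
\begin{equation}\label{r}
r_+=\frac{G^{--}}{\mu}\,[1+3\delta-\delta J(\sigma)],\qquad
J=\rho_1(0)+\int_0^\infty\frac{\rho_1'(u)\,du}{(1+\mu u)^2}.
\end{equation}
At $u=0$ we have $I_{13}=I_{23}=0$ and $I_{12}=2\theta$, where
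\begin{equation}
\theta=\frac{{\rm artanh}\,\sigma}{\sigma},\qquad \ell=-\frac{\ln(1-\sigma^2)}{\sigma^2}.
\end{equation}
Both functions equal one at $\sigma=0$. The derivatives are
\[
I_{13}'=\frac1\sigma\ln\frac{(1+\mu u)^2}{(1-\sigma+u)(1+u)},\quad
I_{12}'=\frac1\sigma\ln\frac{\mu(1+u)}{1+\mu u},\quad
I_{23}'=\ln\frac{1+\mu u}{\mu u}.
\]
With $v=\mu u$, every integral reduces to
\[
\phi(x)=\int_0^\infty\frac{\ln(x+v)}{(1+v)^2}\,dv=\frac{x\ln x}{x-1},\qquad \phi(0)=0,\quad\phi(1)=1 .
\]
The four terms of Eq.~(\ref{rho1}) contribute, in order,
\begin{align}
J={}&\Big[1-\ln\mu+\tfrac12\phi(\mu)\Big]-\frac{2+2\ln\mu-\phi(S)-\phi(\mu)}{2\sigma}\nonumber\\
&-\frac\alpha2\Big[2\theta+\frac{\phi(\mu)-1}{\sigma\mu}\Big]+\frac{\alpha}{2\mu}.
\end{align}
Since $\ln\mu=\sigma\theta-\sigma^2\ell/2$, the parts of $J$ that are even and odd in $\sigma$ are
\begin{equation}\label{J}
J_e=1-\frac{S\ell}4+\alpha\Big(\frac\ell4-\theta\Big),\qquad
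J_o=-\frac F2,\qquad F=\frac{2-S(\theta+\ell)+\alpha(\theta-1)}{\sigma}.
\end{equation}
Exchanging the two fields reverses $\sigma$. Equations (\ref{M}) and (\ref{r}) therefore give
\begin{equation}\label{G}
G^{\mp\mp}=\delta mn\,[1+\delta(J_e\pm J_o-2)].
\end{equation}

To obtain the spectra we also need the equal-time correlations, which have the form $W^{ss}=C^s\rho^{2\epsilon/3-1}$. For $C^-$ we take two paths of type $-$ that start at distance $\rho=1$. In their cross product $\rho_*=1+\max(\tau,\tau')+\sigma\min(\tau,\tau')$, so
\[
\rho=1+\mu t+\delta\,[\mu t\ln t-mI(t)],\qquad I(0)=0,\qquad I'=\frac2\sigma\ln\frac{1+\mu t}{1+t}.
\]
The steps that led to Eq.~(\ref{r}) now give $C^-=(G^{--}/\mu)(1+3\delta-\delta H)$, where
\begin{equation}
H=1-\ln\mu-\frac{1+\ln\mu-\phi(\mu)}{\sigma},\qquad
H_e=1-\frac{S\ell}2,\qquad H_o=\frac{S\theta-1}{\sigma}.
\end{equation}
Together with Eq.~(\ref{G}), this yields
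\begin{equation}\label{C}
C^\mp=\tfrac12\delta\,n_\pm\,[1+\delta(1+J_e-H_e)\pm\delta(J_o-H_o)].
\end{equation}

The spectra follow from $\int_0^\infty E^s(k)e^{-k^2\rho}dk=d\,W^{ss}$. They are
\[
E^s(k)=\frac{2d\,C^sk^{1-4\epsilon/3}}{\Gamma(1-2\epsilon/3)} .
\]
Let $K=\sqrt{K^+K^-}$. We use Eqs.~(\ref{Kdef}), (\ref{flux}), (\ref{G}) and (\ref{C}), along with $\Gamma(3-\epsilon)^{2/3}/\Gamma(1-2\epsilon/3)=2^{2/3}(1-\epsilon)+O(\epsilon^2)$, and obtain
\begin{equation}\label{Kinf}
K=2(d\delta)^{1/3}S^{-1/6}\Big[1+\delta\Big(\frac{J_e}3-H_e-\frac23\Big)\Big],\qquad
\ln\frac{\Pi^+}{\Pi^-}=\delta F .
\end{equation}
By Eq.~(\ref{C}), ${\rm artanh}\,\sigma={\rm artanh}\,\sigma_c+\delta(J_o-H_o)$. Replacing $\sigma$ by $\sigma_c$ in the prefactor thus adds $\sigma(J_o-H_o)/3$ to the coefficient of $\delta$.

The $1/d$ term requires only a one-loop calculation, of the kind done in Refs.~\cite{FSP}. Let the modes of wavenumber $q$ have covariance $c^{ss'}P({\bf q})$ per unit $\ln q$, and let $N^{ss'}$ be the matrix of eddy diffusivities. A slow field ${\bf Z}^re^{i{\bf k}\cdot{\bf x}}$ with $k\ll q$ drives ${\bf z}^r({\bf q}+{\bf k})$ through the source
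\[
-iP({\bf q}+{\bf k})\,[({\bf k}\cdot{\bf z}^{-r}){\bf Z}^r+({\bf q}\cdot{\bf Z}^{-r}){\bf z}^r].
\]
The response $\tilde{\bf z}$ exerts on ${\bf Z}^s$ the force $-iP({\bf k})\langle({\bf k}\cdot{\bf z}^{-s})\tilde{\bf z}^s+({\bf k}\cdot\tilde{\bf z}^{-s}){\bf z}^s\rangle$.

In the first term of this force, the two parts of the source give $-k^2{\bf Z}^r$ and $-k^2{\bf Z}^{-r}$ times the respective angular averages $(d^2-3)/[d(d+2)]$ and $-(d+1)/[d(d+2)]$. The second of these comes from expanding $P({\bf q}+{\bf k})$. All other terms of order $k^2$ contain the average of $({\bf k}\cdot\hat{\bf q})^2({\bf Z}\cdot\hat{\bf q})\hat{\bf q}$, which is $O(d^{-2})$. The correction to the Lorentz force is $O(d^{-2})$ as well, because it involves the anisotropic part of the average of $({\bf Z}\cdot\hat{\bf q})^2P({\bf q})$. To order $1/d$, therefore,
\begin{equation}\label{N}
-q^2\frac{dN^{sr}}{d\ln q}=\Big(1-\frac2d\Big)\int_0^\infty[e^{-Nt}]^{sr}[e^{-Nt}c]^{-s,-r}dt-\frac{\delta_{r,-s}\,c^{+-}}{d\,{\rm tr}N}.
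\end{equation}

At the fixed point $N\propto q^{-2\epsilon/3}$. We put
\[
N={\rm tr}N\begin{pmatrix}n&a_+\\a_-&m\end{pmatrix},\qquad
(d-1)c^{ss'}=\frac{2\epsilon d}3\,q^2({\rm tr}N)^2e^{ss'},
\]
where $a_\pm=O(1/d)$ and $e^{+-}=\alpha/2+O(1/d)$. Equation (\ref{N}) becomes
\[
n=\Big(1-\frac1d\Big)e^{--}-\frac{a_-\alpha}{4n},\qquad a_-=-\frac{\alpha}{2d}-\frac{a_-\alpha}{4n},
\]
together with the two equations in which the fields are exchanged. The spectrum is $qE^s=(d-1)c^{ss}/2$. At leading order in $\epsilon$, the energy balance of a shell is $4\Pi^s=(d-1)q^2(Nc)^{ss}$. Solving these equations, we find
\begin{align}
qE^\mp&=\frac{\epsilon d}3\,q^2({\rm tr}N)^2\,n_\pm\Big[1+\frac{1-n_\mp p_\pm}{d}\Big],\nonumber\\
\Pi^\mp&=\frac{\epsilon d}6\,q^4({\rm tr}N)^3\,mn\Big[1+\frac{1-(1+n_\pm)p_\pm}{d}\Big], \label{oneloop}\\
p_\pm&=\frac{2\alpha^2}{S\,(2\mp2\sigma+\alpha)}.\nonumber
\end{align}
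The leading term agrees with Eq.~(\ref{Kinf}). The shift from $\sigma$ to $\sigma_c$ is now ${\rm artanh}\,\sigma_c={\rm artanh}\,\sigma+(mp_+-np_-)/2d$.

Combining Eqs.~(\ref{Kinf}) and (\ref{oneloop}), and using $\delta^{1/3}=(\epsilon/3)^{1/3}(1+\epsilon/9+\cdots)$, we arrive at our main result:
\begin{align}
K&=2\Big(\frac{d\epsilon}3\Big)^{1/3}(1-\sigma_c^2)^{-1/6}\Big[1+A\epsilon+\frac Bd\Big],\label{main}\\
A&=\frac{S(7\ell-2\theta)+\alpha(2+\ell-6\theta)-12}{36},\label{A}\\
B&=\frac13+\frac{(3-6\sigma_c-\sigma_c^2)\,p_++(3+6\sigma_c-\sigma_c^2)\,p_-}{12},\\
\ln\frac{\Pi^+}{\Pi^-}&=\frac\epsilon3F+\frac{(3-\sigma_c)\,p_+-(3+\sigma_c)\,p_-}{2d}.\label{ratio}
\end{align}
The functions $S,\theta,\ell,F,p_\pm$ are evaluated at $\sigma=\sigma_c$. The omitted terms in the square bracket and in Eq.~(\ref{ratio}) are $O(\epsilon^2,\epsilon/d,d^{-2})$ at fixed $|\sigma_c|<1$. The individual constants follow from Eq.~(\ref{Kdef}):
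\begin{equation}
K^\pm=K\left(\frac{1+\sigma_c}{1-\sigma_c}\right)^{\pm1/2}\left(\frac{\Pi^+}{\Pi^-}\right)^{\mp1}.
\end{equation}
For $\sigma_c=0$ the coefficients are $A=-(7+3\alpha)/36$ and $B=1/3+\alpha^2/(2+\alpha)$. They are listed in Table 1.

The fluid limit $\sigma_c=0$, $\alpha=1$ provides a test. There $B=2/3$, as required by the one-loop factor $(d+2)^{1/3}$ \cite{two}. Reference~\cite{three} expands the ratio $Q=r\partial_rS_2/|S_3|^{2/3}$ of longitudinal structure functions. At large $d$ we have $r\partial_rS_2=8(1-2\epsilon/3)C\rho^{2\epsilon/3-1}$ and $|S_3|=12G\rho^{\epsilon-2}r/d$. Equations (\ref{G}) and (\ref{C}) give $G=\delta(1-2\delta)/4$ and $C=\delta(1+\delta/2)/4$. Hence $Q=\frac13(4\epsilon d)^{1/3}(1+\epsilon/18+\cdots)$, which is the result obtained there from Feynman diagrams.

We now check, at $d=\infty$, that the invariant solution is the one reached at large scales when $\nu>0$. We include $\nu t$ in $M_s$ and define the slowly varying quantities $n_s(t)=M_s/t$ and $\delta_s=d\ln n_s/d\ln t$. At lowest order the identity $M_s''=2R_s$ gives
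\[
\delta_\pm=\frac{G^{\mp\mp}\,t^\epsilon}{n_+n_-(n_++n_-)} .
\]
For $G^{++}/G^{--}=1+O(\epsilon)$ it follows that $d\delta_s/d\ln t=\delta_s(\epsilon-3\delta_s)$. Both exponents relax to $\epsilon/3$, so $\nu$ is irrelevant. The ratio $n_-/n_+$, however, remains undetermined at one loop.

After this transient $\delta_--\delta_+=O(\delta^2)$, and Eq.~(\ref{r}) holds with the local value of $\sigma=(n_--n_+)/(n_-+n_+)$. It gives $\delta_-/\delta_+=(G^{++}/G^{--})(1-\delta F)$. Therefore
\begin{equation}\label{flow}
\frac{d}{d\ln t}\ln\frac{1+\sigma}{1-\sigma}=\delta\Big[\ln\frac{\Pi^+}{\Pi^-}-\delta F\Big]+O(\delta^3).
\end{equation}
The force fixes $\beta$, and $\alpha=\beta S$. Expanding Eq.~(\ref{J}) at fixed $\beta$, we get
\begin{equation}
F=\beta\sigma+\sum_{j\ge1}\Big[\frac{2(1-\beta)}{4j^2-1}+\frac1{j(j+1)}\Big]\sigma^{2j-1}.
\end{equation}
The total coefficient of $\sigma$ is $7/6+\beta/3>0$, and all higher coefficients are positive. Their sum is 2. Thus $F$ increases strictly from $-2$ to $2$ as $\sigma$ runs from $-1$ to $1$, for every $\beta$.

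It follows that, to this order, Eq.~(\ref{flow}) has exactly one fixed point when
\begin{equation}\label{threshold}
\Big|\ln\frac{\Pi^+}{\Pi^-}\Big|<\frac{2\epsilon}3,
\end{equation}
and that this point attracts every initial $\sigma$. Above the threshold, the ratio of the stronger to the weaker spectrum grows as a power of the scale, and Eq.~(\ref{Kdef}) cannot hold for both fields. The equality of the fluxes at lowest order recalls the argument of Dobrowolny et al., and unequal slopes occur in the closure of Grappin et al.\ \cite{DMV}. Both of those works concern the Iroshnikov--Kraichnan regime.

For $\sigma_c=0$, both $A$ and $B$ increase as $\alpha$ decreases from 0 to $-1$. To the order computed, $K$ therefore rises steadily through the magnetically dominated range. This gives no support to the maximum at $E^u/E^b=1/2$ in Ref.~\cite{VB}, or to the minimum-dissipation state of the solar wind that was suggested on its basis.

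Table 1 also shows Eq.~(\ref{main}) evaluated at $d=3$ and $\epsilon=2$. The value 1.68 for a fluid may be compared with the measured 1.64 \cite{Beresnyak}. The value 2.02 at $E^u/E^b=1/2$ may be compared with 2.01, found at $E^u/E^b=0.48$ in recent $1536^3$ simulations \cite{DNS}. Agreement this close is probably fortuitous. For the run of Ref.~\cite{DNS} with $\sigma_c=0.65$ and $E^u/E^b=0.61$, Eq.~(\ref{ratio}) gives $\Pi^+/\Pi^-\approx1.9$, whereas the measured ratio is about 2.7. Beresnyak estimates the larger value $K\approx4.1$ for the asymptotic anisotropic regime \cite{Beresnyak}.

The extrapolation is not controlled. The expansion parameters are not small at the physical point. For $\epsilon\ge3/2$ the largest eddies dominate the magnetic energy, and their Alfv\'en effect is not captured by a series in $\epsilon$. At finite $d$, the correction to the Lorentz force also makes the effective parameters drift with scale, at a rate $O(\epsilon/d^2)$ per unit $\ln k$.

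In summary, we have reduced the perturbation series of stirred MHD at $d=\infty$ to Eqs.~(\ref{W}) and (\ref{rho}). From them we have obtained the two-loop coefficient (\ref{A}) of Kolmogorov's constant, without a cutoff and for general cross helicity and residual energy. The same calculation fixes the cross helicity in terms of the flux ratio and gives the limit (\ref{threshold}) on a common Kolmogorov scaling of the two Els\"asser fields.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\alpha$ & $E^u/E^b$ & $A$ & $B$ & $K$ (extrapolated) & $K$ of Ref.~\cite{VB}\\ \hline
$1$ & $\infty$ & $-5/18$ & $2/3$ & 1.68 & 1.47\\ \hline
$0$ & $1$ & $-7/36$ & $1/3$ & 1.82 & 3.43\\ \hline
$-1/3$ & $1/2$ & $-1/6$ & $2/5$ & 2.02 & 4.12\\ \hline
$-2/3$ & $1/5$ & $-5/36$ & $2/3$ & 2.38 & 4.11\\ \hline
$-1$ & $0$ & $-1/9$ & $4/3$ & 3.08 & 3.55\\ \hline
\end{tabular}
\end{center}
\caption{The two-loop coefficient $A$ and the $1/d$ coefficient $B$ at zero cross helicity. The fifth column is Eq.~(\ref{main}) evaluated at $d=3$ and $\epsilon=2$.}
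\end{table}

\end{document}
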